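\documentclass[draftcls,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bin}{\mathrm{Bin}}
\begin{document}

\title{Quality Sensitive Price Competition on Arbitrary Conflict Graphs: A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a spectrum oligopoly in which each primary privately observes the quality of its channel at every location, selects a set of non-interfering locations, and quotes a price at each of them. Equilibria of this game have been characterized only on special conflict graphs. We allow every graph and every joint distribution of a channel's qualities, and we prove a dichotomy. Suppose that the secondaries' penalty functions are \emph{additive}, that is, each step up in quality is worth a fixed amount of money. Then the symmetric Nash equilibrium (NE) outcome is unique, and it can be approximated with polynomially many maximum weight independent set computations. It has the highest welfare among all symmetric strategy profiles and, for log-concave demand, the lowest welfare among all NEs. Every other family of penalty functions with the standard single crossing property behaves in the opposite way: on bipartite graphs of bounded degree there can be exponentially many symmetric NE outcomes, and finding an approximate one is PPAD-hard. Finally, the graphs on which uniqueness holds for all such penalty functions are exactly the disjoint unions of cliques.
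\end{abstract}

\section{Introduction}
A license holder (primary) who leases an idle channel to unlicensed users (secondaries) faces two difficulties. It does not know the quality of its competitors' channels. It also cannot lease the channel at two locations that interfere, although it can reuse the channel at locations that do not. It must therefore choose an independent set of the \emph{conflict graph}, and a price at every location in that set. A theory of such markets should say whether this joint problem has a determinate outcome, whether the primaries can compute that outcome, and how well it uses the spectrum.

Ghosh and Sarkar \cite{part1} pose the joint problem and solve it for one location. They describe the secondaries' preferences by penalty functions, and prove that a single crossing condition yields a unique Nash equilibrium (NE). For several locations the known results need special graphs. Kasbekar and Sarkar \cite{ks} treat \emph{mean valid} graphs when there is one quality level and a channel is available everywhere or nowhere. Ghosh and Sarkar \cite{part2} treat mean valid graphs with several quality levels, when a channel has the same quality at all locations. They also find an NE on node symmetric graphs with one quality level, when availability varies across locations. They show that asymmetric NEs can be multiple, and prove that the symmetric NE is unique on linear graphs in the first of their two settings. To our knowledge, no characterization, uniqueness theorem or algorithm is known for general graphs, even with one quality level.

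We consider arbitrary graphs, any number of quality levels, and arbitrary dependence of a channel's quality across locations. Our main result (Theorem~\ref{thm:main}) is that one property of the penalty functions, which we call \emph{additivity}, decides whether the single location theory survives spatial reuse.

First, we show that for additive penalties the symmetric NEs are the solutions of a strictly concave program (Section~\ref{sec:game}). Thus the probability of an offer, the price distribution and the profit are unique at every location and quality. A primary can approximate them without enumerating independent sets or quality vectors. Additivity is automatic with one quality level, so this solves the model of \cite{ks} and the second model of \cite{part2} on every graph.

Next, we show that this equilibrium is both the best symmetric strategy profile and the worst NE (Section~\ref{sec:perf}). Thus one concave program gives the exact welfare of the worst NE of each market, although the asymmetric NEs are not characterized. We also find the level of demand below which competition removes all profit in a large market.

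Finally, we show that additivity cannot be weakened at all (Section~\ref{sec:non}). Any fixed non-additive family, however close to additive, produces many symmetric NE outcomes and makes their computation PPAD-hard. The family $g_j(p)=p^2-j^3$, used in the numerical examples of \cite{part1}, is one such family. We also determine the graphs on which multiplicity cannot occur.

Several of our tools come from earlier work. The reduction from prices to offer probabilities is due to \cite{part1,part2}. The concave program combines revenue equivalence \cite{myerson} with the potential method of \cite{beckmann}, and its welfare interpretation parallels the optimality of symmetric entry into an auction \cite{levin}. Our bound for asymmetric NEs charges lost profit to the other side of the market, as in the smoothness method \cite{st}; see \cite{hsv} for its recent use in a single multi-unit auction. To obtain a bound that is exact in each market we add an inequality for independent trials (Lemma~\ref{lem:sym}). Multiplicity \cite{milchtaich} and PPAD-hardness \cite{kw} are known for routing games in which a cost function may be chosen for each class and each edge. In Theorem~\ref{thm:hard} there is no such freedom, since the penalty functions are given and all locations have the same demand.

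{\em The Appendix contains the proofs.}

\section{System Model}\label{sec:model}
We use the model of \cite{part1,part2}. There are $l\ge2$ primaries and a finite conflict graph $G=(V,E)$ of locations. Each primary privately observes a \emph{state vector} $J\in\{0,\ldots,n\}^V$. Its channel is unavailable at $s$ if $J_s=0$, and a higher state means a higher transmission rate. The state vectors of the primaries are independent and have a common distribution $q$. We require only that $\Pr(J_s=0)>0$ for every $s$.

There are $M_s$ secondaries at location $s$, and each wants one channel. The numbers $M_s$ are independent of the states, and the primaries know only their distributions. We assume $\Pr(1\le M_s<l)>0$, since otherwise there is no competition at $s$.

\subsection{Penalties, Strategies and Payoffs}
A channel in state $j\ge1$ with price $p$ has \emph{penalty} $g_j(p)$. This function is continuous and strictly increasing in $p$, and strictly decreasing in $j$. Its inverse is $f_j$. Secondaries reject penalties above a threshold $v$, and each sale costs the primary $c$. Let $c_j=g_j(c)$, so that $c_n<\cdots<c_1$, and assume $c_1<v$. The margin at penalty $x\in[c_j,v]$ is
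\[
\pi_j(x)=f_j(x)-c .
\]
We set $\pi_j(x)=0$ for $x<c_j$.

Given $J$, a primary selects, possibly at random, an independent set $I\subseteq\{s:J_s\ge1\}$ and a penalty $x_s\in[c_{J_s},v]$ for each $s\in I$. The secondaries at $s$ buy up to $M_s$ channels in increasing order of penalty, with ties broken uniformly at random. The primary earns $\pi_{J_s}(x_s)$ at each location where it sells. We call the rule for choosing $I$ a \emph{selection strategy}.

\begin{defn}
The \emph{offer vector} of a selection strategy is $\alpha=(\alpha_{s,j})$, where $\alpha_{s,j}=\Pr(s\in I,\ J_s=j)$. The polytope of all offer vectors is $\cA$. We write $A_{s,j}=\sum_{k\ge j}\alpha_{s,k}$ and $A_{s,n+1}=0$.
\end{defn}

\subsection{Nash Equilibrium}
A strategy profile is an NE if no primary can raise its expected profit by changing its own strategy. It is \emph{symmetric} if all primaries use the same strategy. The \emph{outcome} of a symmetric NE consists of its offer vector and the distribution of the quoted penalty at each pair $(s,j)$ with $\alpha_{s,j}>0$. Different lotteries over independent sets can have the same offer vector and the same payoffs, so we study uniqueness of the outcome.

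\subsection{Additive Penalty Functions}
We maintain the single crossing condition of \cite{part1} throughout.

\textbf{Assumption 1.} For $i<j$, the ratio $\pi_i/\pi_j$ is strictly increasing on $(c_i,v]$.

\begin{defn}
The penalty functions are \emph{additive} if $\pi_{j+1}-\pi_j$ is constant on $[c_j,v]$ for each $1\le j<n$.
\end{defn}
Every family $g_j(p)=\zeta(p-h(j))$, with $\zeta$ and $h$ strictly increasing, is additive. So is every family with $n=1$. For $n\ge2$ the families $p^2-j^3$ and $p/j$ are not. We write
\[
a_j=\pi_j(v),\qquad a_0=0,\qquad d_j=a_j-a_{j-1}>0 .
\]
Thus $a_j$ is the highest acceptable price in state $j$, less the cost.

\section{The Game on a Graph: Structure, Existence, Uniqueness and Computation}\label{sec:game}
We first reduce the game to a condition on offer vectors. We then solve that condition for additive penalties.

\subsection{Structure and Existence of a Symmetric NE}
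Let
\[
r_s(t)=\Pr\big(\Bin(l-1,t)<M_s\big).
\]
This is the probability of a sale at $s$ when each competitor makes a better offer with probability $t$. It is positive on $[0,1)$, and $-(l-1)\le r_s'<0$ on $(0,1)$. For $\alpha\in\cA$ put $L_{s,0}=v$, and for $j=1,\ldots,n$ let
\begin{equation}\label{eq:rec}
u_{s,j}(\alpha)=\pi_j(L_{s,j-1})\,r_s(A_{s,j})=\pi_j(L_{s,j})\,r_s(A_{s,j+1}).
\end{equation}
The first equality defines $u_{s,j}>0$, and the second defines $L_{s,j}\in(c_j,L_{s,j-1}]$. Let $H_s(x)=0$ for $x<L_{s,n}$, and let
\begin{equation}\label{eq:H}
H_s(x)=r_s^{-1}\big(u_{s,j}/\pi_j(x)\big)\qquad\text{for }x\in[L_{s,j},L_{s,j-1}].
\end{equation}
If $\alpha_{s,j}>0$, then $\psi_{s,j}=(H_s-A_{s,j+1})/\alpha_{s,j}$ is a continuous distribution function on this interval.

\begin{defn}
The \emph{regret} of $\alpha\in\cA$ is $\Gamma(\alpha)=\max_{\beta\in\cA}\langle u(\alpha),\beta-\alpha\rangle$.
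\end{defn}
The maximum is attained by selecting, for each $J$, an independent set of maximum weight for the weights $u_{s,J_s}(\alpha)$. The next lemma restates the single location solution of \cite{part1} and the separation theorem of \cite{part2}.

\begin{lem}\label{lem:price}
(i) Suppose that all competitors have offer vector $\alpha$ and use the distributions $\psi_{s,j}$. Then a primary's highest expected profit at $s$ in state $j$ is $u_{s,j}(\alpha)$, and it is attained exactly on $[L_{s,j},L_{s,j-1}]$.

(ii) A symmetric profile with offer vector $\alpha$ is an NE if and only if its penalty distributions are the $\psi_{s,j}$ and $\Gamma(\alpha)=0$.
\end{lem}
Hence the offer vector determines the outcome. When prices follow the $\psi_{s,j}$, the regret is the most that a primary can gain by any deviation. Since $u$ is continuous, Kakutani's theorem applies to $\alpha\mapsto\arg\max_{\beta\in\cA}\langle u(\alpha),\beta\rangle$ and gives the following.
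\begin{cor}
A symmetric NE exists in every market.
\end{cor}

\subsection{Uniqueness and Computation}
Define
\[
F_s(t)=\E\min\{M_s,\Bin(l,t)\},\qquad
\Psi(\alpha)=\sum_{s\in V}\sum_{k=1}^n d_kF_s(A_{s,k}).
\]
\begin{thm}\label{thm:unique}
Let the penalty functions be additive. Then
\begin{equation}\label{eq:grad}
u_{s,j}(\alpha)=\sum_{k\le j}d_k\,r_s(A_{s,k})=\frac1l\,\frac{\partial\Psi}{\partial\alpha_{s,j}} .
\end{equation}
For every graph, state distribution and demand, the symmetric NE outcome is unique. Its offer vector $\alpha^*$ is the unique maximizer of $\Psi$ on $\cA$.
\end{thm}

There may be exponentially many state vectors and independent sets. The following procedure, a sampled version of the Frank--Wolfe method \cite{fw}, lists neither. It uses (\ref{eq:grad}) to define $u$ outside $\cA$.

\textbf{Procedure.} Let $\alpha^0=0$. In round $t=1,\ldots,T$, let $\sigma^t$ be the rule that selects a maximum weight independent set of available locations, for the weights $u_{s,J_s}(\alpha^{t-1})$. Draw one fresh state vector $J$ and apply $\sigma^t$ to obtain $I$. Put $\xi^t_{s,j}=\mathbf 1\{s\in I,\,J_s=j\}$ and $\alpha^t=(1-1/t)\alpha^{t-1}+\xi^t/t$. Output the selection strategy that follows $\sigma^t$ for a uniformly random $t$.

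\begin{thm}\label{thm:alg}
For additive penalties, the offer vector $\bar\alpha$ of the output satisfies
$\E\,\Gamma(\bar\alpha)\le 3\,l\,a_n|V|\,T^{-1/4}$.
If $q$ is given as a list and $\xi^t$ is replaced by its mean, then $\bar\alpha=\alpha^T$ and the bound holds deterministically.
\end{thm}
On bipartite graphs, and on any other class with a polynomial time algorithm for maximum weight independent sets, we thus reach regret $\epsilon$ in time polynomial in the input size, $l$ and $a_n/\epsilon$.

\begin{rmk}
Exact equilibrium play requires such an algorithm. Let $n=M_s=1$, and let the channel be available everywhere with probability $1/(2l|V|)$ and nowhere otherwise. Then $1-1/(2|V|)<u_{s,1}/a_1\le1$, so an available channel is offered on a maximum independent set of $G$.
\end{rmk}

\section{Performance of the NE Strategy Profiles}\label{sec:perf}
For additive penalties, a sale in state $j$ creates a surplus $a_j$ that the primary and the secondary share. The \emph{welfare} of a profile is the expected sum of these surpluses. We call demand \emph{log-concave} if each sequence $\Pr(M_s>k)$, $k\ge0$, is log-concave. This covers fixed, binomial, Poisson and geometric demand.

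\begin{thm}\label{thm:welfare}
Let the penalty functions be additive. The symmetric NE has welfare $\Psi(\alpha^*)$, and no symmetric strategy profile has more. If demand is log-concave, then every NE, symmetric or not, has welfare at least $\Psi(\alpha^*)$.
\end{thm}

The last inequality can be strict. Take two adjacent locations, $l=2$ and $n=M_s=a_1=1$. Let a channel be available at both locations with probability $\gamma$, and at neither otherwise. The symmetric NE has welfare $2\gamma-\gamma^2/2$. There is also an NE in which each primary keeps to its own location, and it has welfare $2\gamma$.

In general, asymmetry has two effects. It can reduce collisions, but it can also let a poor channel undercut a good one. The theorem shows that the net effect is never negative. The key is the following inequality. Fix a location and drop the index $s$. Let $\Phi(p)=\E\min\{M,X_1+\cdots+X_l\}$, where the $X_i$ are independent Bernoulli variables with means $p_i$. Then $\partial_i\Phi(p)=\Pr(\sum_{k\ne i}X_k<M)$ is a probability of sale for primary $i$.

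\begin{lem}\label{lem:sym}
Let demand be log-concave, $p\in[0,1]^l$ and $t\in[0,1]$. If $\Phi(p)\le F(t)$, then $\sum_i\partial_i\Phi(p)\ge F'(t)$.
\end{lem}

Let $W_{OPT}$ be the welfare attained by a planner who sees all state vectors and assigns an independent set to each primary.
\begin{cor}\label{cor:poa}
Let the penalties be additive and $M_s=m$ for all $s$. Every NE has welfare at least $\theta\,W_{OPT}$, where
\[
\theta=\frac{\E\min\{m,\Bin(l,m/l)\}}{m}\ \ge\ 1-\frac{m^me^{-m}}{m!}.
\]
If $m$ divides $l$, no larger constant is valid for all markets.
\end{cor}
The expression on the right is the familiar correlation gap of a uniform matroid \cite{yan}. For $m=1$ it is the bound $1-1/e$ that is known for simultaneous first price auctions \cite{st}.

We now turn to the expected profit $R_{NE}=\langle u(\alpha),\alpha\rangle$ of a primary in a symmetric NE. Let $\tau^*=\max_{\beta\in\cA}\min_s\beta_{s,n}$. The next result does not need additivity.
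\begin{lem}\label{lem:threshold}
Fix $G$, $q$ and the penalty functions, and suppose $\tau^*>0$. Let $M_s=m$, $l\to\infty$ and $m/l\to\tau$. Along any sequence of symmetric NEs, $R_{NE}\to0$ if $\tau<\tau^*$, and $\liminf R_{NE}>0$ if $\tau>\tau^*$.
\end{lem}
Suppose that a channel has the same state everywhere, and that this state is $n$ with probability $q_n$. Then $\tau^*=q_n/\chi_f(G)$, where $\chi_f$ is the fractional chromatic number. For a single location this is the threshold $q_n$ found in \cite{part1}.

\section{What Happens When the Penalties Are Not Additive?}\label{sec:non}
\subsection{Multiple NEs and Hardness}
\begin{thm}\label{thm:hard}
Fix any non-additive penalty functions that satisfy Assumption 1, and any $m\ge2$. There are constants $l$, $D$ and $\epsilon>0$ with the following properties. Consider markets with $l$ primaries, $m$ secondaries per location, a bipartite conflict graph of degree at most $D$, and at most $D$ possible state vectors.

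(i) There are arbitrarily large such markets with $2^{\Omega(|V|)}$ symmetric NE outcomes, all with different profit vectors $u$.

(ii) Finding a selection strategy with regret at most $\epsilon$ in such a market is PPAD-hard.
\end{thm}

We explain the idea. Consider a pool of locations, half on each side of the bipartition, over which competition spreads offers evenly. Suppose that a primary has a good channel on the left half and a poorer one on the right half. Whichever half it selects, it adds the same number of offers to the pool. With additive penalties its gain from selecting the left half does not depend on how crowded the pool is with poorer channels. With any other penalties it does, at some level of crowding. The primary can then respond to the pool without disturbing it, and a large pool amplifies the response. This lets us build logic gates.

Theorems~\ref{thm:unique}, \ref{thm:alg} and \ref{thm:hard} together give our main result.
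\begin{thm}\label{thm:main}
Fix penalty functions that satisfy Assumption 1. The symmetric NE outcome is unique in every market if and only if they are additive. On bipartite graphs, regret $\epsilon$ can be reached in time polynomial in the input size, $l$ and $1/\epsilon$ if they are additive. Otherwise this task is PPAD-hard for some constant $l$ and $\epsilon$.
\end{thm}

\subsection{Graphs That Guarantee Uniqueness}
We may instead fix the graph and let the penalty functions vary.
\begin{thm}\label{thm:graph}
Fix $G$. The symmetric NE outcome is unique in every market on $G$ that satisfies Assumption 1 if and only if $G$ is a disjoint union of cliques.
\end{thm}
Thus uniqueness can fail as soon as a channel can be reused within a connected region. Three locations in a row are enough.

\section{Conclusion and Future Work}
Additive penalties are exactly those for which price competition with private quality and spatial reuse always has a unique symmetric NE outcome. For them, one concave program gives the offers, the prices and, under log-concave demand, the welfare of the worst NE on every graph. Every other family leads to multiplicity and hardness.

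Our construction for non-additive penalties uses $m\ge2$ and states that vary across locations. We have not classified the penalties that give uniqueness when $m=1$, or when a channel has the same state everywhere. We also leave open the case, raised in \cite{part1}, in which secondaries at one location have different penalty functions.

\appendix
\subsection{Proofs of the Results of Section~\ref{sec:game}}
\textit{Proof of Lemma~\ref{lem:price}}: We follow \cite{part1}, and drop the index $s$.

(i) A competitor offers a penalty of at most $x$ with probability $H(x)$, and $H$ is continuous. So the profit in state $j$ is $\pi_j(x)r(H(x))$. It equals $u_k\pi_j(x)/\pi_k(x)$ on $[L_k,L_{k-1}]$, and $\pi_j(x)r(0)$ below $L_n$. By Assumption 1 it is strictly increasing on $[c_j,L_j]$, equal to $u_j$ on $[L_j,L_{j-1}]$, and strictly decreasing on $[L_{j-1},v]$.

(ii) Profits add over locations. By (i), a symmetric profile that uses the $\psi_{s,j}$ is therefore an NE exactly when $\Gamma(\alpha)=0$. It remains to show that every symmetric NE uses them.

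Let $\hat H(x)$ be the probability that a given primary offers a penalty of at most $x$ at $s$. Every offer sells with positive probability, because all competitors may be unavailable. A primary can also change one penalty without changing anything else. So almost every penalty quoted in state $j$ exceeds $c_j$ and maximizes the profit at $s$.

If $\hat H$ had an atom at $x$, then with positive probability all primaries would quote $x$ while $1\le M<l$. A slightly lower penalty would then be strictly better. Hence $\hat H$ is continuous, and every point in the support for state $j$ maximizes $\pi_j\,r(\hat H)$. If $\hat H$ were constant just to the right of a support point $x<v$, a higher penalty would be better than $x$. So the support of $\hat H$ is empty or is an interval that ends at $v$.

Let $x$ be optimal in state $i$, and let $y$ be optimal in state $j>i$. Multiplying the two optimality inequalities gives $\pi_i(x)/\pi_j(x)\ge\pi_i(y)/\pi_j(y)$, so $y\le x$. The supports of the states are therefore consecutive intervals, and $\hat H$ rises from $A_{j+1}$ to $A_j$ on the $j$th. (Assign a one point interval to a state with $\alpha_j=0$.) The profit in state $j$ is constant on its interval. Working down from $v$, we obtain (\ref{eq:rec}) and (\ref{eq:H}). \qed

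\textit{Proof of Theorem~\ref{thm:unique}}: We have $u_{s,1}=d_1r_s(A_{s,1})$. Since $L_{s,j}\in[c_j,v]$, additivity and (\ref{eq:rec}) give
\[
u_{s,j+1}=\big(\pi_j(L_{s,j})+d_{j+1}\big)r_s(A_{s,j+1})=u_{s,j}+d_{j+1}r_s(A_{s,j+1}).
\]
Also $F_s'=l\,r_s$, which proves (\ref{eq:grad}). Each $F_s$ is strictly concave, and $\alpha\mapsto(A_{s,k})$ is a linear bijection. So $\Psi$ is strictly concave. By (\ref{eq:grad}), $\Gamma(\alpha)=0$ is the first order condition for maximizing $\Psi$ on $\cA$. It has exactly one solution, and Lemma~\ref{lem:price} completes the proof. \qed

\textit{Proof of Theorem~\ref{thm:alg}}: Let $P=\Psi/l$, $P^*=P(\alpha^*)$ and $C=l\,a_n|V|$. All iterates lie in the convex set $\{\alpha\ge0:A_{s,1}\le1\text{ for all }s\}$. On this set $P$ is concave and has gradient $u$. Since $|r_s'|\le l-1$, for $\alpha,\beta$ in this set and $h\in[0,1]$,
\begin{equation}\label{eq:smooth}
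P(\alpha+h(\beta-\alpha))\ge P(\alpha)+h\langle u(\alpha),\beta-\alpha\rangle-Ch^2 .
\end{equation}
Let $\beta^t$ be the offer vector of $\sigma^t$. It is the mean of $\xi^t$ given the past, and it maximizes $\langle u(\alpha^{t-1}),\cdot\rangle$ on $\cA$. By concavity, $\langle u(\alpha^{t-1}),\beta^t-\alpha^{t-1}\rangle\ge P^*-P(\alpha^{t-1})$. Put $e_t=\E[P^*-P(\alpha^t)]$. Then (\ref{eq:smooth}) gives $te_t\le(t-1)e_{t-1}+C/t$, and so $e_T\le C(1+\ln T)/T$.

The vector $\alpha^T-\bar\alpha=T^{-1}\sum_t(\xi^t-\beta^t)$ is an average of martingale differences. In each coordinate $A_{s,k}$ these differences have variance at most $1/4$. Since $0\le r_s\le1$, it follows that $\E|P(\alpha^T)-P(\bar\alpha)|\le a_n|V|/(2\sqrt T)$. Hence $\E[P^*-P(\bar\alpha)]\le2C/\sqrt T$.

Finally, $\bar\alpha\in\cA$, so (\ref{eq:smooth}) gives $\Gamma(\bar\alpha)\le(P^*-P(\bar\alpha))/h+Ch$. Take $h=T^{-1/4}$. The same argument applies when $\xi^t=\beta^t$. \qed

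\subsection{Proofs of the Results of Section~\ref{sec:perf}}
We first prove Lemma~\ref{lem:sym}, by equalizing two coordinates at a time as in \cite{hoeffding}. We then use it to prove Theorem~\ref{thm:welfare}.

\textit{Proof of Lemma~\ref{lem:sym}}: The function $F$ increases strictly from $F(0)=0$, and $F'$ is decreasing. So we may assume $\Phi(p)=F(t)$. Let $\Lambda=\sum_i\partial_i\Phi$. Among the minimizers of $\Lambda$ on the compact set $\{\Phi=F(t)\}$, choose a point $p$ that maximizes $\sum_{i<k}p_ip_k$. If its coordinates are equal, then they equal $t$, and $\Lambda(p)=F'(t)$ as required. Suppose instead that $p_1\ne p_2$.

Let $S(k)=\Pr(M>k)$ and $N=X_3+\cdots+X_l$. Put
\[
\Phi_0=\E\min\{M,N\},\qquad B=\E S(N),\qquad B_1=\E S(N+1),\qquad C=B-B_1\ge0 .
\]
Write $x=p_1+p_2$ and $y=p_1p_2$, and let a dot denote the operator $\sum_{k\ge3}\partial_k$. Then
\[
\Phi=\Phi_0+Bx-Cy,\qquad \Lambda=2B-Cx+\dot\Phi_0+\dot Bx-\dot Cy .
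\]
If $B=0$, then $M\le N\le l-2$ almost surely. In that case $\Phi(p)=\E M=F(1)$, so $t=1$ and $F'(t)=lS(l-1)=0$, and there is nothing to prove.

Let $B>0$. Replacing $p_1$ and $p_2$ by their mean does not increase $\Phi$, and replacing them by their maximum does not decrease it. So some common value between the mean and the maximum preserves $\Phi$. For this replacement $\Delta x\ge0$, $\Delta y>0$ and $B\Delta x=C\Delta y$. Therefore
\[
\Delta\Lambda=\frac{\Delta y}{B}\big(\dot BC-B\dot C-C^2\big)=\frac{\Delta y}{B}\big(B\dot B_1-\dot BB_1-C^2\big).
\]
Fix $k\ge3$ and let $w_h=\E S(N-X_k+h)$. Then $B=(1-p_k)w_0+p_kw_1$ and $B_1=(1-p_k)w_1+p_kw_2$, so
\[
B\,\partial_kB_1-B_1\,\partial_kB=w_0w_2-w_1^2\le0 .
\]
The inequality holds because convolution with a Bernoulli distribution preserves log-concavity. Summing over $k$ gives $\Delta\Lambda\le0$. But the replacement strictly increases $\sum_{i<k}p_ip_k$, which contradicts the choice of $p$. \qed

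\textit{Proof of Theorem~\ref{thm:welfare}}: Welfare equals $\sum_{s,k}d_k\,\E[\text{number of sales at $s$ in states}\ge k]$. In a symmetric profile with offer vector $\alpha$, each expectation is at most $F_s(A_{s,k})$. Equality holds if higher states are sold first, as they are in Lemma~\ref{lem:price}. Together with Theorem~\ref{thm:unique}, this proves the statements about symmetric profiles.

Now fix any NE. Call $b=a_j-\pi_j(x)\in[0,a_j]$ the \emph{discount} of an offer with penalty $x$ in state $j$. By additivity $b=a_n-\pi_n(x)$, so secondaries buy in decreasing order of discount. Welfare is the sum of the primaries' profits and of the expected discounts $D_s$ on the sales at each location $s$.

Let $U_{i,s,j}$ be the supremum of the expected profit that primary $i$ can obtain at $s$ in state $j$. Primary $i$ could use a selection strategy with offer vector $\alpha^*$, with nearly optimal penalties. So its equilibrium profit is at least $\sum_{s,j}\alpha^*_{s,j}U_{i,s,j}$. It therefore suffices to show, for each $s$, that
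\begin{equation}\label{eq:local}
D_s+\sum_j\alpha^*_{s,j}\sum_iU_{i,s,j}\ \ge\ \sum_kd_kF_s(A^*_{s,k}).
\end{equation}

Drop the index $s$. Let $p_i(b)$ be the probability that primary $i$ makes an offer at this location with a discount above $b$. The expected number of sales with a discount above $b$ is $\Phi(p(b))$, so $D=\int_0^\infty\Phi(p(b))\,db$. The integrand is nonincreasing, right continuous and zero for $b\ge a_n$. For $t\in[0,1]$ we may thus define
\[
b_t=\min\{b\ge0:\Phi(p(b))\le F(t)\}.
\]
An offer by primary $i$ with a discount above $b_t$ sells with probability at least $\partial_i\Phi(p(b_t))$. So Lemma~\ref{lem:sym} gives
\[
\sum_iU_{i,j}\ge(a_j-b_t)F'(t)\qquad\text{for all $j$ and $t$}.
\]
(If $a_j\le b_t$, this holds because $U_{i,j}\ge0$.) Integrate over $t\in[A^*_{j+1},A^*_j]$ and sum over $j$:
\[
\sum_j\alpha_j^*\sum_iU_{i,j}\ \ge\ \sum_ja_j\big(F(A^*_j)-F(A^*_{j+1})\big)-\int_0^1b_tF'(t)\,dt .
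\]
The sum on the right equals $\sum_kd_kF(A_k^*)$. Moreover, $b<b_t$ exactly when $F(t)<\Phi(p(b))$. Hence
\[
\int_0^1b_tF'(t)\,dt=\int_0^\infty\!\!\int_0^1F'(t)\,\mathbf 1\{F(t)<\Phi(p(b))\}\,dt\,db=D .
\]
This proves (\ref{eq:local}). \qed

\textit{Proof of Corollary~\ref{cor:poa}}: Under the planner, the locations at which primary $i$ sells form an independent set. Its conditional distribution given the state vector of $i$ is a selection strategy. Let $\beta\in\cA$ be the average of these $l$ offer vectors, and let $B_{s,k}=\sum_{j\ge k}\beta_{s,j}$. Then $W_{OPT}=l\sum_{s,k}d_kB_{s,k}$ and $B_{s,k}\le m/l$. Concavity gives $F_s(B_{s,k})\ge\theta\,lB_{s,k}$. So $\Psi(\alpha^*)\ge\Psi(\beta)\ge\theta W_{OPT}$, and Theorem~\ref{thm:welfare} applies.

The variable $\Bin(l,m/l)$ is dominated in the convex order by a Poisson variable $Z$ with mean $m$. Also $\E\min\{m,Z\}=m(1-m^me^{-m}/m!)$. This gives the bound on $\theta$.

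For tightness, take a clique of $l/m$ locations and $n=a_1=1$. Let the channel be available everywhere with probability $\gamma$, and nowhere otherwise. Then $W_{OPT}=l\gamma$ and $\Psi(\alpha^*)=(l/m)F(\gamma m/l)$. Let $\gamma\to1$. \qed

\textit{Proof of Lemma~\ref{lem:threshold}}: Since $\Gamma(\alpha)=0$, we have $R_{NE}\ge\tau^*\sum_su_{s,n}$.

Let $\tau<\tau'<\tau^*$. If $A_{s,j}>\tau'$, then $u_{s,j}\le a_nr(\tau')$ by (\ref{eq:rec}). The other states have total offer probability at most $\tau'$ at $s$, and $u_{s,j}\le u_{s,n}$ by Lemma~\ref{lem:price}(i). Thus
\[
R_{NE}\le\tau'\sum_su_{s,n}+|V|a_nr(\tau')\le(\tau'/\tau^*)R_{NE}+|V|a_nr(\tau').
\]
By the law of large numbers $r(\tau')\to0$, so $R_{NE}\to0$.

Let $\tau>\tau^*$. Some location $s$ has $\alpha_{s,n}\le\tau^*$. There $u_{s,n}\ge\pi_n(c_{n-1})r(\tau^*)$, where $c_0=v$. Since $\pi_n(c_{n-1})>0$ and $r(\tau^*)\to1$, the claim follows. \qed

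\subsection{Proofs of the Results of Section~\ref{sec:non}}
We first build a market that simulates a system of threshold rules, and analyze it in Lemma~\ref{lem:gadget}. We then prove Theorems~\ref{thm:hard} and \ref{thm:graph}.

\textit{Constants.} Choose $j$ such that $\pi_{j+1}-\pi_j$ is not constant on $[c_j,v]$. We use only the states $0$, $j$ (\emph{low}) and $j+1$ (\emph{high}). Let $\varphi=\pi_{j+1}\circ\pi_j^{-1}$ on $[0,a_j]$. This function is increasing, and $\varphi(y)/y$ is decreasing by Assumption 1. So $\varphi$ is locally Lipschitz on $(0,a_j)$. Since $\varphi(y)-y$ is not constant, there is a point $y^*\in(0,a_j)$ at which $\varphi'(y^*)$ exists and differs from $1$.

Let $r(t)=\Pr(\Bin(l-1,t)<m)$ and $y(t)=a_jr(t)$. Fix $l>m$ so large that $y(1/3)<y^*$, and define $t^*\in(0,1/3)$ by $y(t^*)=y^*$. Let
\[
\kappa=(\varphi'(y^*)-1)\,y'(t^*)\ne0,
\]
and fix an integer $K\ge16|y'(t^*)|/|\kappa|$. Let $\mu>0$ be a small rational number, and let $t_0$ be a rational number within $\mu^2$ of $t^*-(8K+1)\mu$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $\mu\to0$. They are uniform in the size of the market, so $\mu$ can be fixed once and for all.

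Call $A_s=\alpha_{s,j}+\alpha_{s,j+1}$ the \emph{load} of $s$, and let $R=r(\alpha_{s,j+1})$. By (\ref{eq:rec}), $u_{s,j}=y(A_s)$ and $u_{s,j+1}=R\varphi(y(A_s)/R)$. The last number lies between $R\varphi(y(A_s))$ and $\varphi(y(A_s))$. Our market will have $\alpha_{s,j+1}\le2\mu$. Since $m\ge2$, this gives $R=1-O(\mu^2)$. Hence
\begin{equation}\label{eq:values}
u_{s,j}=y(A_s),\qquad u_{s,j+1}=\varphi(y(A_s))+O(\mu^2).
\end{equation}

\textit{The market.} A \emph{threshold system} has finitely many variables. Each variable $i$ has a set $N(i)$ of one or two other variables, a sign $\lambda_i\in\{-1,1\}$ and a threshold $\theta_i\in\{1/4,3/4\}$. Each variable belongs to at most two of the sets $N(i)$. For values $z_k\in[0,1]$ put
\[
X_i(z)=\lambda_i\sum_{k\in N(i)}(z_k-\theta_i).
\]

A \emph{pool} consists of $K$ left and $K$ right locations. We create disjoint pools $P_i$ and $Z_i$ for each $i$, and $R_{ik}$ for each $k\in N(i)$. A \emph{pattern} is a set of locations, each marked low or high, together with a mass. We use the following patterns.
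\begin{itemize}
\item \emph{Balancers.} For each left location and each right location of the same pool, take these two locations, both low, with mass $16\mu$.
\item \emph{Switches.} Switch $i$ has mass $\mu$. It contains one left location of $P_i$ and one right location of $Z_i$, both low. For each $k\in N(i)$ it also contains all of $P_k$ and $R_{ik}$, and we say that it \emph{reads} these pools. If $\lambda_i\kappa>0$, the left half of $P_k$ and the right half of $R_{ik}$ are high, and the other halves are low. If $\lambda_i\kappa<0$, high and low are exchanged on these two pools.
\item \emph{Fillers.} For each pool read by $\nu$ switches, take $2-\nu$ copies of its left half, all low, with mass $\mu$ each. For each pool $R_{ik}$, also take one of its left locations, low, with mass $\theta_i\mu$.
\end{itemize}
Join a left and a right location by an edge if some pattern contains both. The graph is bipartite. A pattern has at most $8K+2$ locations, and a location lies in at most $K+3$ patterns. So the degrees are bounded in terms of $K$. Greedy coloring then divides the patterns into at most $Q$ classes, where $Q$ depends only on $K$, such that the patterns in a class have equal mass and are pairwise disjoint and non-adjacent.

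Each class defines a state vector, which agrees with its patterns and is zero elsewhere. The probability of this vector is the common mass. (If two classes define the same vector, regard the class as a private random label. This changes neither $\cA$ nor $\Gamma$.) We add two \emph{background} vectors, each with probability $t_0$. One is low on all left locations and zero on the right, and the other is the reverse. We count these as two more patterns. The zero vector receives the remaining probability, which is positive since $2t_0+16Q\mu<1$ for small $\mu$.

A selection strategy now makes a separate choice within each pattern. The choice is a subset of the pattern's left side or of its right side, and its \emph{value} is the sum of the corresponding $u_{s,J_s}$. Its \emph{loss} is the amount by which this falls short of the value of the better side. Thus $\Gamma$ is the sum, over patterns, of mass times expected loss.

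Call a choice \emph{irregular} if it is not a whole nonempty side, or if it is made in a balancer and loses more than $\mu^2$. Let $z_i$ be the probability that switch $i$ chooses its whole left side, given that its class is drawn. Let $\Delta_i$ be the value of its left side minus the value of its right side.

\begin{lem}\label{lem:gadget}
Let $\mu$ be small enough. Suppose that the unconditional probabilities of an irregular choice, summed over all patterns, total at most $\mu^2$. Then every location has load
\begin{equation}\label{eq:load}
A_s=t^*+\frac{\omega\mu}{2K}+O(\mu^2),
\end{equation}
where $\omega=z_i$ in $P_i$, $\omega=1-z_i$ in $Z_i$, and $\omega=\theta_i$ in $R_{ik}$. Moreover, $\Delta_i>\mu^2$ if $X_i(z)\ge1/8$, and $\Delta_i<-\mu^2$ if $X_i(z)\le-1/8$.
\end{lem}
\begin{proof}
Fix a pool. We first compute its average load. Irregular choices affect this average by $O(\mu^2)$. The background contributes $t_0$, and the balancers contribute $16\mu K^2/(2K)=8K\mu$. A switch that reads the pool covers half of it, whichever side it chooses. These switches and the half pool fillers therefore contribute $\mu$ in total. The one remaining pattern contributes $\omega\mu/(2K)$. By the choice of $t_0$, the average load satisfies (\ref{eq:load}).

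Next we show that the loads in the pool differ by $O(\mu^2)$. All of them are $t^*+O(\mu)$, so $|y'|\ge|y'(t^*)|/2$ between them. Sort the loads, and suppose that two consecutive ones differ by more than $2\mu^2/|y'(t^*)|$. Let $H$ be the set of locations above this gap. It has $h_1$ left and $h_2$ right locations, where $1\le h_1+h_2\le2K-1$. By (\ref{eq:values}), a balancer with exactly one location in $H$ chooses that location only when its choice is irregular. Switches and fillers add at most $3\mu$ to any load. So the average load on $H$ is at most
\[
t_0+\frac{16\mu h_1h_2}{h_1+h_2}+3\mu+\mu^2\ \le\ t_0+4\mu(2K-1)+3\mu+\mu^2\ <\ t_0+8K\mu .
\]
This is below the average of the pool, although $H$ carries the highest loads. So there is no such gap, and (\ref{eq:load}) follows.

The functions $y$ and $\varphi\circ y$ are differentiable at $t^*$, and the derivative of $\varphi\circ y-y$ there is $\kappa$. Substitute (\ref{eq:load}) into (\ref{eq:values}). The two sides of a switch have equally many high locations and equally many low ones, so the constant terms cancel. For each $k\in N(i)$, the pools $P_k$ and $R_{ik}$ contribute $K\lambda_i|\kappa|(z_k-\theta_i)\mu/(2K)+o(\mu)$ to $\Delta_i$. Adding the two locations in $P_i$ and $Z_i$, we get
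\[
\Delta_i=\frac{|\kappa|\mu}{2}X_i(z)+\frac{y'(t^*)(2z_i-1)\mu}{2K}+o(\mu).
\]
By the choice of $K$, the second term is at most $|\kappa|\mu/32$ in absolute value. If $|X_i(z)|\ge1/8$, the first term is at least $|\kappa|\mu/16$ in absolute value. The claim follows.
\end{proof}

\textit{Proof of Theorem~\ref{thm:hard}}: (i) Take $N$ pairs of variables. Each variable reads only its partner, with $\lambda_i=1$ and $\theta_i=1/4$. The market has $12KN$ locations. Let $z$ be any of the $2^N$ vectors of zeros and ones that are constant on each pair.

Consider the selection strategies in which switch $i$ always chooses its whole left side if $z_i=1$, and its whole right side if $z_i=0$. Kakutani's theorem on this polytope gives a strategy in which all other patterns have zero loss. No choice is then irregular. We have $X_i(z)=3/4$ if $z_i=1$, and $X_i(z)=-1/4$ if $z_i=0$. By Lemma~\ref{lem:gadget} the switches also have zero loss, so $\Gamma=0$. By (\ref{eq:load}), different vectors $z$ give different loads in some pool $P_i$, and hence different profits $u_{s,j}$ there.

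(ii) We reduce from \textsc{Pure-Circuit}, which is PPAD-complete \cite{pure}. An instance consists of variables and gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ subject to the following rules.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.
\end{itemize}
We may assume that each variable is an input to at most one gate. To arrange this, feed the gates from copies made by trees of PURIFY gates. These copy $0$ and $1$ correctly, so a solution of the new instance restricts to a solution of the old one.

Let $N(i)$ be the set of inputs of the gate that outputs $i$. For a NOR gate put $\lambda_i=-1$ and $\theta_i=1/4$. For a PURIFY gate put $\lambda_i=1$ for both outputs, with threshold $1/4$ for the first and $3/4$ for the second. The market for this system can be built in polynomial time, because $K$, $\mu$ and $t_0$ are constants.

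Let $\epsilon=\mu^4$, and take a selection strategy with $\Gamma\le\epsilon$. The probabilities of losing more than $\mu^2$, summed over all patterns, total at most $\mu^2$. All loads are below $1/2$, so every available location has value at least $y(1/2)>\mu^2$. Thus every irregular choice loses more than $\mu^2$, and Lemma~\ref{lem:gadget} applies. A switch has mass $\mu\le1/8$, so
\[
X_i(z)\ge1/8\ \Rightarrow\ z_i\ge7/8,\qquad X_i(z)\le-1/8\ \Rightarrow\ z_i\le1/8 .
\]
Give variable $i$ the value $0$ if $z_i\le1/8$, the value $1$ if $z_i\ge7/8$, and $\bot$ otherwise.

At a NOR gate, $X_i\ge1/4$ if both inputs are $0$, and $X_i\le-3/8$ if some input is $1$. At a PURIFY gate with input $k$, both outputs are $0$ if $z_k\le1/8$, and both are $1$ if $z_k\ge7/8$. Also, the first output is $1$ if $z_k\ge1/2$, and the second is $0$ if $z_k\le1/2$. So every gate is satisfied. \qed

\textit{Proof of Theorem~\ref{thm:graph}}: We treat the two directions in turn.

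\textit{Part I: disjoint unions of cliques.} The equilibrium conditions separate over components, so let $G$ be a clique. In an NE, a primary with $J\ne0$ makes exactly one offer $(s,x)$. Take two symmetric NEs, and mark the second with a tilde. Let $U(J)$ and $\tilde U(J)$ be the profits at $J$, and put
\[
\mathcal O=\{(s,x):x\le v,\ \tilde H_s(x)<H_s(x)\},\qquad \mathcal T=\{J:\tilde U(J)>U(J)\}.
\]
The offers in $\mathcal O$ are those that sell with a higher probability in the second NE. So in the first NE only vectors in $\mathcal T$ make offers in $\mathcal O$. In the second NE, vectors in $\mathcal T$ make offers only in $\mathcal O$. The probabilities of an offer in $\mathcal O$ therefore satisfy $P(\mathcal O)\le q(\mathcal T)\le\tilde P(\mathcal O)$.

At each location, $\mathcal O$ is a countable union of maximal intervals. The end points $x_1<x_2$ of such an interval satisfy $\tilde H_s(x_1)=H_s(x_1)$ and $\tilde H_s(x_2)\le H_s(x_2)$. Hence $\tilde P(\mathcal O)\le P(\mathcal O)$, and equality holds throughout. It follows that $\tilde H_s(x_2)=H_s(x_2)$ for every interval, and that in the second NE almost every offer in $\mathcal O$ comes from $\mathcal T$.

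Suppose that such an interval exists. For $x\in(x_1,x_2)$ we have $\tilde H_s(x)<H_s(x)\le\tilde H_s(x_2)$. So in the second NE some $J\in\mathcal T$ makes offers at $s$ arbitrarily close to $x_2$. By continuity,
\[
\tilde U(J)=\pi_{J_s}(x_2)\,r_s(\tilde H_s(x_2))=\pi_{J_s}(x_2)\,r_s(H_s(x_2))\le U(J),
\]
a contradiction. Thus $\mathcal O$ is empty, and by symmetry $H_s=\tilde H_s$ for all $s$. By Lemma~\ref{lem:price}(i), $H_s$ determines each $L_{s,j-1}$, and hence each $A_{s,j}=H_s(L_{s,j-1})$. The two outcomes agree.

\textit{Part II: all other graphs.} Such a graph has an induced path $s_1s_2s_3$. Make the channel unavailable elsewhere. Take $l=3$ and $M_s=2$, so that $r(t)=1-t^2$. Let $v=1$, $\pi_1(x)=x$, $\pi_2(x)=x+2$ and $\pi_3(x)=\varphi(x+2)$, where $\varphi$ is chosen below. For small $\mu>0$, the nonzero state vectors on the path and their probabilities are
\[
(2,0,2):\ \tfrac{35}{44},\qquad (2,1,0)\text{ and }(0,1,2):\ \tfrac3{44}-\tfrac\mu2\text{ each},\qquad (3,3,3):\ \mu .
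\]

We construct an NE for each $z\in\{0,1\}$. The vector $(2,0,2)$ selects both ends. The vector $(3,3,3)$ selects both ends if $z=1$, and the middle if $z=0$. Each of the other two vectors puts mass $w$ on its end and the rest on the middle. The load at each end and the load in the middle are
\[
A=\tfrac{35}{44}+w+\mu z,\qquad B=\tfrac6{44}-2w-\mu z .
\]
By (\ref{eq:rec}), the two mixing vectors are indifferent when $3(1-A^2)=1-B^2$. Call this common value $y_z$. For $z=0$ a solution is $w=1/44$, with $A=9/11$, $B=1/11$ and $y_0=120/121$. For $z=1$ the sum $2A+B$ is larger by $\mu$. The implicit function theorem gives a solution with $w=1/44+O(\mu)$ and $B=1/11+27\mu/29+O(\mu^2)$. So $y_0-y_1$ is positive and of order $\mu$. Neither number depends on $\varphi$.

Let $\bar y=(y_0+y_1)/2$ and $\varphi(y)=\max\{y+10,\ 6y+8-4\bar y\}$. This function is strictly increasing and exceeds $y$, and $\varphi(y)/y$ is strictly decreasing for $y>0$. So Assumption 1 holds. State $3$ is offered with probability at most $\mu$. By (\ref{eq:rec}), its profit is therefore $\varphi(y_z)+O(\mu^2)$ at each end and $\varphi(y_z+2)+O(\mu^2)$ in the middle. For the vector $(3,3,3)$, the advantage of the middle over the two ends is
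\[
\varphi(y_z+2)-2\varphi(y_z)+O(\mu^2)=4(y_z-\bar y)+O(\mu^2).
\]
For small $\mu$ this is positive if $z=0$ and negative if $z=1$. Both offer vectors thus have zero regret, and they are different. \qed

\end{document}
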